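\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\maxf}{\textsf{Max-CSP}(f)}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bias}{\mathsf{bias}}
\newcommand{\bern}{\mathsf{Bern}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\COMP}{\mathsf{COMP}}
\newcommand{\COMB}{\mathsf{COMB}}
\newcommand{\RMD}{\textsf{RMD}}
\newcommand{\BHM}{\textsf{BHM}}
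\newcommand{\yes}{\textbf{YES}}
\newcommand{\no}{\textbf{NO}}

\title{A short proof of the sketching dichotomy for Boolean CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou, Golovnev, Sudan, and Velusamy proved a decidable dichotomy for sketching algorithms. For every predicate $f:\pmo^k\to\{0,1\}$ and all $\beta<\gamma$, either a linear sketch of $O(\log n)$ bits separates instances of $\maxf$ of value at least $\gamma$ from those of value at most $\beta$, or every slightly narrower gap needs sketches of $\Omega(\sqrt n)$ bits. Most of their proof is a communication lower bound for distinguishing two distributions with equal marginals. It combines Fourier analysis on hypermatchings with a recursive ``polarization'' procedure.

We give a proof of the full theorem that needs neither. The main step is a half-page reduction from Boolean Hidden Matching, which draws two samples from a distribution and swaps one coordinate between them. After $k-1$ such steps any distribution has become the product of its marginals. The bound for Boolean Hidden Matching is proved here too, from the chain rule for entropy and Khintchine's inequality. The resulting space lower bound is $\Omega(\eps^{7/2}k^{-4}\sqrt n)$, with an absolute constant, when each side of the gap is narrowed by $\eps$.
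\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV21} that classifies the Boolean constraint satisfaction problems (CSPs) by how well small sketches can approximate them. We first fix the problems and the model, and then recall the theorem and explain what changes in its proof.

\subsection{Boolean CSPs}

Fix $f:\pmo^k\to\{0,1\}$. Write $\odot$ for the coordinatewise product, and $x|_e=(x_{e_1},\dots,x_{e_k})$ for $x\in\pmo^n$ and $e\in[n]^k$. A \emph{constraint} is a pair $(e,z)$, where $e\in[n]^k$ has distinct entries and $z\in\pmo^k$. Its $i$th \emph{literal} is variable number $e_i$ multiplied by the sign $z_i$. An assignment $a\in\pmo^n$ satisfies the constraint if $f(z\odot a|_e)=1$.

An instance $\Psi$ of $\maxf$ is a nonempty list of at most $\mathrm{poly}(n)$ constraints. Integer weights are represented by repetition. We write $\val_\Psi(a)$ for the fraction of the list that $a$ satisfies, and $\val_\Psi=\max_a\val_\Psi(a)$. An algorithm solves $(\gamma,\beta)$-$\maxf$ if, with probability at least $2/3$ in each case, it accepts when $\val_\Psi\ge\gamma$ and rejects when $\val_\Psi\le\beta$.

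\subsection{Sketching algorithms}

A deterministic \emph{sketching algorithm} with space $s$ maps each list $\sigma$ of constraints to a sketch $\COMP(\sigma)\in\{0,1\}^s$, and its answer is a function of the sketch of the input. There must be a function $\COMB$ such that, for all lists $\sigma,\sigma'$,
\[
\COMP(\sigma\circ\sigma')=\COMB(\COMP(\sigma),\COMP(\sigma')),
\]
where $\circ$ is concatenation. A randomized sketching algorithm is a distribution over deterministic ones. It is \emph{linear} if the sketch is a linear function of the vector of multiplicities of the constraints.

\subsection{Past work}

Kapralov, Khanna, and Sudan~\cite{KKS15} showed that beating the trivial approximation for \textsf{Max-CUT} in a stream takes $\Omega(\sqrt n)$ space. They built on the Fourier-analytic lower bound of Gavinsky, Kempe, Kerenidis, Raz, and de Wolf~\cite{GKKRW} for Boolean Hidden Matching (\BHM), a problem that goes back to Bar-Yossef, Jayram, and Kerenidis~\cite{BJK08}. On the algorithmic side, Guruswami, Velingker, and Velusamy~\cite{GVV17} approximated \textsf{Max-2AND} by sketching the biases of the variables. Chou, Golovnev, and Velusamy~\cite{CGV20} then found the optimal ratios for arity two.

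The dichotomy for all arities is due to~\cite{CGSV21}, and the same authors extended it to all finite CSPs in~\cite{CGSV24}. Both papers prove the lower bound by Fourier analysis for uniform marginals, followed by polarization for general marginals; see also Sudan's survey~\cite{Sud22}. We know of no proof that takes another route. Recently Singer, Tulsiani, and Velusamy~\cite{STV26} and Fei, Minzer, and Wang~\cite{FMW26} obtained linear-space streaming lower bounds from integrality gaps of the basic linear program. That hypothesis is stronger than the one in the dichotomy (see~\cite{STV25}), so those results do not replace it.

\subsection{Our results}

We reprove the main theorem of~\cite{CGSV21}.

\begin{theorem}[{\cite[Theorem 1.1]{CGSV21}}]\label{thm:main}
Let $f:\pmo^k\to\{0,1\}$ and $0\le\beta<\gamma\le1$. At least one of the following is true.
\begin{enumerate}
\item A linear sketching algorithm solves $(\gamma,\beta)$-$\maxf$ in $O(\log n)$ space.
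\item For every $\eps>0$, sketching algorithms need $\Omega(\sqrt n)$ space to solve $(\gamma-\eps,\beta+\eps)$-$\maxf$. When $\gamma=1$, they need $\Omega(\sqrt n)$ space even for $(1,\beta+\eps)$-$\maxf$.
\end{enumerate}
Given the truth table of $f$ and $\ell$-bit rationals $\gamma,\beta$, an alternative that holds can be identified in space $\mathrm{poly}(2^k,\ell)$.
\end{theorem}

The new proof also makes the constant in the second alternative explicit. It is polynomial in $\eps$ and $1/k$ and does not depend on $f$, $\gamma$ or $\beta$ (Theorem~\ref{thm:detailed}).

The lower bound is proved from textbook inequalities alone. The other two parts of the theorem use the same two black boxes as~\cite{CGSV21}: an $\ell_1$ sketch and a decision procedure for the theory of the reals. We do not revisit the additional results of~\cite{CGSV21} on general streaming algorithms.

\subsection{Contrast with the original proof}

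The difficulty of Theorem~\ref{thm:main} lies in a one-way communication problem, Randomized Mask Detection (\RMD). One must show that a short message does not help to distinguish two distributions on $\pmo^k$ that have the same marginals. Sections 6 and 7 of~\cite{CGSV21} do this in four stages.
\begin{enumerate}
\item The case of uniform marginals is proved by hypercontractivity and a count of hypermatchings at every Fourier level.
\item A two-stage padding reduction shows that probability mass can be moved unnoticed from two fixed points $u,v$ to $u\wedge v$ and $u\vee v$. This move is called polarization.
\item A potential function identifies a canonical distribution, supported on a chain, for each vector of marginals.
\item A recursive algorithm, analyzed through several invariants, reaches the canonical distribution. The bound $N(k)$ on its number of moves obeys $N(k)\le(k^2+3)(1+N(k-1))$.
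\end{enumerate}
Here the first stage is needed only for pairs of bits, where it has a short entropy proof. The second becomes one exact reduction with no error event. The third and fourth disappear.

\subsection{Overview of our analysis}

\paragraph{Swapping a coordinate.}
Draw $u$ and $v$ independently from a distribution $\cD$ on $\pmo^k$, and fix a coordinate $j$. Given two bits $\theta,\theta'$, form a string $b$ as follows. The bit $\theta$ selects $u$ or $v$ to supply all the coordinates other than $j$, and $\theta'$ selects $u$ or $v$ to supply coordinate $j$. If $\theta=\theta'$, then $b$ has law $\cD$. If $\theta\ne\theta'$, then $b$ has the law of a sample from $\cD$ whose $j$th coordinate has been resampled independently.

Whether two hidden bits agree is exactly the question asked in \BHM. Moreover, each coordinate of $b$ depends on just one hidden bit, so it can be realized as the value of a literal. Hence resampling a coordinate is undetectable. Resampling the coordinates in turn leads from $\cD$ to the product of its marginals, so all distributions with the same marginals look alike.

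\paragraph{Sources of the ideas.}
The criterion of Section~\ref{sec:results}, its decision procedure, the algorithm of Section~\ref{sec:alg}, the \RMD\ problem, and the hard instances and hybrid argument of Section~\ref{sec:lb} all come from~\cite{CGSV21}. We include streamlined proofs of these parts so that nothing has to be imported from that paper.

What we believe to be new is the reduction in Section~\ref{sec:general}. Its closest relative is polarization, which also exchanges coordinates between two points, and whose analysis also uses dummy variables and a random permutation. The difference is that our two points are random samples from $\cD$, so one step treats the whole distribution. Swaps that preserve marginals are familiar from contingency tables~\cite{DS98}, and coordinatewise resampling is a standard hybrid argument.

The bound in Section~\ref{sec:bhm} is a bipartite form of the one in~\cite{GKKRW}, and we prove it with standard tools. In particular, Lemma~\ref{lem:pairs} is the bilinear case of the level-$2$ inequality~\cite{KKL88,OD14}, which Buhrman, Scarpa, and de Wolf~\cite{BSW10} also applied to hidden matching.

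\subsection{Future questions and work}

The gadget in Section~\ref{sec:general} has a natural analogue over larger alphabets. We expect it to shorten the lower bound of~\cite{CGSV24} as well, but we do not carry this out. We also leave open the question from~\cite{CGSV21} of whether Theorem~\ref{thm:main} holds for all streaming algorithms. Our proof uses the sketching property only in Lemma~\ref{lem:hybrid}.

\subsection{Structure of rest of the paper}

Section~\ref{sec:results} states the criterion that separates the two alternatives, and Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:lb} derives the space lower bound from a lower bound for \RMD, which is proved in Sections~\ref{sec:bhm} and~\ref{sec:general}.

\section{Our Results}\label{sec:results}

\subsection{Key definitions}

For a distribution $\cD$ on $\pmo^k$, let $\mu(\cD)=\Exp_{b\sim\cD}[b]\in\R^k$ be its vector of marginals. Let $\bern(p)$ be the distribution on $\pmo$ that gives probability $p$ to $1$.

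\begin{definition}[\cite{CGSV21}]\label{def:sets}
With $\cD$ ranging over distributions on $\pmo^k$, set
\begin{align*}
S^Y_\gamma&=\Big\{\cD:\ \Exp_{b\sim\cD}[f(b)]\ge\gamma\Big\},\\
S^N_\beta&=\Big\{\cD:\ \Exp_{b\sim\cD}\ \Exp_{a\sim\bern(p)^k}[f(b\odot a)]\le\beta\ \text{ for all }p\in[0,1]\Big\}.
\end{align*}
Let $K^Y_\gamma=\mu(S^Y_\gamma)$ and $K^N_\beta=\mu(S^N_\beta)$.
\end{definition}

The sets $S^Y_\gamma$ and $S^N_\beta$ are cut out of a simplex by closed halfspaces, and $\mu$ is linear. So all four sets are compact and convex.

\subsection{Results on sketching algorithms}

\begin{theorem}\label{thm:detailed}
Let $f:\pmo^k\to\{0,1\}$ and $0\le\beta<\gamma\le1$.
\begin{enumerate}
\item If $K^Y_\gamma\cap K^N_\beta=\emptyset$, then a linear sketching algorithm solves $(\gamma,\beta)$-$\maxf$ in $O(\log n)$ space.
\item If $K^Y_\gamma\cap K^N_\beta\ne\emptyset$, $0<\eps\le1$ and $n\ge16k^2/\eps$, then every sketching algorithm for $(\gamma-\eps,\beta+\eps)$-$\maxf$ uses space
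\[
s\ \ge\ \frac{\eps^{7/2}}{3000\,k^4}\,\sqrt n .
\]
If $\gamma=1$, the same bound holds for $(1,\beta+\eps)$-$\maxf$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:alg} and Part (2) in Section~\ref{sec:lb}. For decidability we use the following result.

\begin{proposition}[\cite{Ren92}; see also {\cite[Remark 13.10]{BPR06}}]\label{prop:reals}
Consider prenex sentences over $\R$ with a fixed number of quantifier blocks, whose atoms are polynomial equations and inequalities with integer coefficients. Their truth can be decided in space polynomial in the length of the sentence and the degrees of the polynomials.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An algorithm for one value of $\eps$ also works for all smaller values, so Theorem~\ref{thm:detailed} gives the dichotomy. It remains to test whether $K^Y_\gamma$ meets $K^N_\beta$. By Definition~\ref{def:sets}, this is a sentence of the form $\exists\,\cD_Y,\cD_N\in\R^{2^k}\ \forall p\in\R$, followed by a Boolean combination of polynomial inequalities of degree at most $k+1$. After clearing denominators its length is $\mathrm{poly}(2^k,\ell)$, and Proposition~\ref{prop:reals} applies.
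\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Total variation distance and entropy}

We write $\|P-Q\|_{tvd}$ for total variation distance, and measure entropy $H$ and divergence $\mathrm{KL}$ in nats. We use the chain rule, the fact that conditioning does not increase entropy, and Pinsker's inequality $\|P-Q\|_{tvd}^2\le\frac12\mathrm{KL}(P\|Q)$; see~\cite{CT06}. If $w\in\pmo$ has mean $\nu$, then $\ln(1+t)\le t$ gives
\begin{equation}\label{eq:bit}
\ln2-H(w)=\tfrac{1+\nu}2\ln(1+\nu)+\tfrac{1-\nu}2\ln(1-\nu)\le\nu^2 .
\end{equation}

\subsection{Concentration and moment inequalities}

Let $Z_1,\dots,Z_L\in\{0,1\}$ satisfy $\Exp[Z_t\mid Z_1,\dots,Z_{t-1}]\le\theta$ for all $t$. The Azuma--Hoeffding inequality~\cite{McD89} states that, for $\delta>0$,
\begin{equation}\label{eq:azuma}
\Pr\Big[\sum_tZ_t\ge(\theta+\delta)L\Big]\le\exp(-2\delta^2L).
\end{equation}
For uniform $y\in\pmo^N$, any $a\in\R^N$ and any integer $c\ge1$, Khintchine's inequality states that
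\begin{equation}\label{eq:khin}
\Exp\big[\langle a,y\rangle^{2c}\big]\le1\cdot3\cdots(2c-1)\,\|a\|_2^{2c}\le c^c\|a\|_2^{2c}.
\end{equation}
(Expand the power and compare each moment of a sign with that of a standard Gaussian. The second step is the AM--GM inequality.)

\subsection{One-way protocols}

A \emph{game} consists of two distributions, \yes\ and \no, on pairs of inputs for Alice and Bob. In a \emph{$c$-bit protocol}, where $c\ge1$, Alice sends a message in $\{0,1\}^c$ and Bob accepts or rejects. The players may share randomness that is independent of the inputs. The \emph{advantage} is the absolute difference between the acceptance probabilities under the two distributions. By averaging, an upper bound on the advantage of deterministic protocols also holds for randomized ones.

\section{A Sketching Algorithm for \texorpdfstring{$\maxf$}{Max-CSP(f)}}\label{sec:alg}

This section proves Part (1) of Theorem~\ref{thm:detailed}, following~\cite{CGSV21}. The algorithm rests on a standard sketch.

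\begin{proposition}[\cite{Ind06}, {\cite[Theorem 2.1]{KNW10}}]\label{prop:l1}
Fix $\delta>0$. Let a vector in $\Z^n$ be given by $\mathrm{poly}(n)$ coordinate updates of magnitude at most $\mathrm{poly}(n)$. There is a randomized linear sketch of $O(\log n)$ bits that estimates its $\ell_1$ norm within a factor $1\pm\delta$ with probability at least $2/3$.
\end{proposition}

Let $\Psi=((e(t),z(t)))_{t\in[L]}$ be an instance. For an assignment $a$, let $\cD_a$ be the law of $z(t)\odot a|_{e(t)}$ for a uniform $t\in[L]$.

\begin{lemma}\label{lem:Da}
If $\val_\Psi\ge\gamma$, then $\cD_a\in S^Y_\gamma$ for some $a$. If $\val_\Psi\le\beta$, then $\cD_a\in S^N_\beta$ for every $a$.
\end{lemma}

\begin{proof}
The first claim holds because $\Exp_{b\sim\cD_a}[f(b)]=\val_\Psi(a)$. For the second, the variables in a constraint are distinct, so for every $p$,
\[
\Exp_{b\sim\cD_a}\ \Exp_{a'\sim\bern(p)^k}[f(b\odot a')]=\Exp_{a'\sim\bern(p)^n}[\val_\Psi(a\odot a')]\le\beta.\qedhere
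\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}, Part (1)]
We may assume that some instance has value at least $\gamma$ and some instance has value at most $\beta$, since otherwise a constant answer is correct. By Lemma~\ref{lem:Da}, the disjoint compact convex sets $K^Y_\gamma$ and $K^N_\beta$ are then nonempty. So there is a vector $\lambda$ with
\[
\tau_N:=\max_{\mu\in K^N_\beta}\langle\lambda,\mu\rangle\ <\ \min_{\mu\in K^Y_\gamma}\langle\lambda,\mu\rangle=:\tau_Y .
\]
This inequality survives small perturbations and positive scalings of $\lambda$, so we take $\lambda\in\Z^k$.

Define $\bias(\Psi)\in\Z^n$ by letting each constraint $(e,z)$ add $\lambda_iz_i$ to coordinate $e_i$, for every $i\in[k]$. Then $\langle a,\bias(\Psi)\rangle=L\langle\lambda,\mu(\cD_a)\rangle$, and therefore
\[
B(\Psi):=\frac{\|\bias(\Psi)\|_1}{L}=\max_{a\in\pmo^n}\langle\lambda,\mu(\cD_a)\rangle .
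\]
By Lemma~\ref{lem:Da}, $B(\Psi)\ge\tau_Y$ when $\val_\Psi\ge\gamma$, and $0\le B(\Psi)\le\tau_N$ when $\val_\Psi\le\beta$. Choose $\delta\in(0,1)$ with $(1+\delta)\tau_N<(1-\delta)\tau_Y$. The algorithm keeps the count $L$ and the sketch of $\bias(\Psi)$ from Proposition~\ref{prop:l1}. Both are linear in the multiplicities of the constraints and take $O(\log n)$ bits. It accepts if its estimate of $B(\Psi)$ exceeds $(1+\delta)\tau_N$.
\end{proof}

\section{Sketching Space Lower Bounds for \texorpdfstring{$\maxf$}{Max-CSP(f)}}\label{sec:lb}

\subsection{The Randomized Mask Detection problem}

\begin{definition}[Blocks and \RMD, after~\cite{CGSV21}]\label{def:rmd}
Let $km\le n$ and $x\in\pmo^n$, and let $\cD$ be a distribution on $\pmo^k$. A \emph{$\cD$-block for $x$} is the following random list of $m$ constraints. Choose a uniformly random sequence of $km$ distinct elements of $[n]$ and cut it into $k$-tuples $e(1),\dots,e(m)$. Independently, draw i.i.d.\ \emph{masks} $b(1),\dots,b(m)$ from $\cD$. The $t$th constraint is $(e(t),\,b(t)\odot x|_{e(t)})$.

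In the game $(\cD_Y,\cD_N)$-\RMD, Alice gets a uniform $x\in\pmo^n$. Bob gets a $\cD_Y$-block for $x$ in the \yes\ case, and a $\cD_N$-block for $x$ in the \no\ case.
\end{definition}

Thus the mask of a constraint lists the values of its literals under $x$. The next theorem is proved in Section~\ref{sec:general}.

\begin{theorem}\label{thm:rmd}
If $\mu(\cD_Y)=\mu(\cD_N)$ and $4km\le n$, then every $c$-bit protocol for $(\cD_Y,\cD_N)$-\RMD\ has advantage at most $4kc/\sqrt m$.
\end{theorem}

\subsection{The hard instances and their value}

Fix $\cD_Y\in S^Y_\gamma$ and $\cD_N\in S^N_\beta$ with the same marginals, and let $\eps,n$ be as in Part (2) of Theorem~\ref{thm:detailed}. Put
\[
m=\Big\lfloor\frac{\eps n}{4k^2}\Big\rfloor\ge\frac{\eps n}{8k^2},\qquad
T=\Big\lceil\frac{2n}{\eps^2m}\Big\rceil\le\frac{32k^2}{\eps^3},\qquad L=Tm\ge\frac{2n}{\eps^2}.
\]
Note that $4km\le n$. For $0\le t\le T$, let $\cH_t$ be the following distribution on instances with $L$ constraints. Choose a uniform $x\in\pmo^n$ and concatenate $T$ blocks for $x$, independent given $x$. The first $t$ are $\cD_Y$-blocks and the others are $\cD_N$-blocks.

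\begin{lemma}\label{lem:value}
An instance from $\cH_T$ has value at least $\gamma-\eps$ except with probability $\exp(-4n)$, and it always has value $1$ if $\gamma=1$. An instance from $\cH_0$ has value at most $\beta+\eps$ except with probability $2^n\exp(-n)$.
\end{lemma}

\begin{proof}
Fix $x$. It satisfies a constraint with mask $b$ exactly when $f(b)=1$. Under $\cH_T$ these events are independent and each has probability at least $\gamma$. This settles the case $\gamma=1$, and \eqref{eq:azuma}, applied to the unsatisfied constraints, gives the first claim.

Now consider $\cH_0$. Fix an assignment $a$, and let $p$ be the fraction of ones in $a\odot x$. A constraint with tuple $e$ and mask $b$ is satisfied by $a$ exactly when $f(b\odot(a\odot x)|_e)=1$. If $e$ were uniform in $[n]^k$, then $(a\odot x)|_e$ would have law $\bern(p)^k$, and this event would have probability at most $\beta$.

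Given all earlier constraints, the actual $e$ is a uniform element of $[n]^k$ conditioned on having distinct entries that are not yet used in the current block. That condition fails with probability at most $k\cdot km/n\le\eps/2$. The mask is independent of $e$ and of the earlier constraints. So $a$ satisfies each constraint with conditional probability at most $\beta+\eps/2$. By \eqref{eq:azuma},
\[
\Pr[\val_\Psi(a)>\beta+\eps]\le\exp(-\eps^2L/2)\le\exp(-n).
\]
A union bound over $a$ finishes the proof.
\end{proof}

\subsection{The lower bound against sketching algorithms}

\begin{lemma}\label{lem:hybrid}
The probabilities with which a sketching algorithm of space $s\ge1$ accepts $\cH_T$ and $\cH_0$ differ by at most $8kTs/\sqrt m$.
\end{lemma}

\begin{proof}
Fix $t\in[T]$ and consider the following protocol for $(\cD_Y,\cD_N)$-\RMD. The shared randomness selects the deterministic sketching algorithm. Knowing $x$, Alice samples a prefix of $t-1$ $\cD_Y$-blocks and a suffix of $T-t$ $\cD_N$-blocks, and sends the sketch of each. Bob applies $\COMB$ twice to get the sketch of the instance that has his block between the prefix and the suffix. He answers as the algorithm does.

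This instance has law $\cH_t$ in the \yes\ case and $\cH_{t-1}$ in the \no\ case. By Theorem~\ref{thm:rmd} with $c=2s$, the two acceptance probabilities differ by at most $8ks/\sqrt m$. Now sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}, Part (2)]
Take an algorithm for $(\gamma-\eps,\beta+\eps)$-$\maxf$, or for $(1,\beta+\eps)$-$\maxf$ if $\gamma=1$. By Lemma~\ref{lem:value} and $n\ge16$, its acceptance probabilities on $\cH_T$ and $\cH_0$ differ by at least $\frac13-\exp(-4n)-2^n\exp(-n)\ge\frac14$. In particular $s\ge1$, and Lemma~\ref{lem:hybrid} gives
\[
s\ \ge\ \frac{\sqrt m}{32kT}\ \ge\ \frac{\eps^{7/2}\sqrt n}{1024\sqrt8\,k^4}\ \ge\ \frac{\eps^{7/2}\sqrt n}{3000\,k^4}.\qedhere
\]
\end{proof}

\section{Communication Lower Bound: Boolean Hidden Matching}\label{sec:bhm}

\begin{definition}[Bipartite \BHM]
Alice gets independent uniform strings $y,y'\in\pmo^{2m}$. Bob gets sequences $g=(g_1,\dots,g_m)$ and $h=(h_1,\dots,h_m)$, each a uniformly random sequence of distinct elements of $[2m]$, chosen independently of each other and of $y,y'$. He also gets $w\in\pmo^m$. In the \yes\ case $w_t=y_{g_t}y'_{h_t}$ for all $t$, and in the \no\ case $w_t=-y_{g_t}y'_{h_t}$ for all $t$.
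\end{definition}

\begin{theorem}[cf.~\cite{GKKRW}]\label{thm:bhm}
Every $c$-bit protocol for bipartite \BHM\ has advantage at most $2c/\sqrt m$.
\end{theorem}

We first bound what a short message reveals about a single product $y_iy'_{i'}$, and then add up over Bob's $m$ pairs. Below, $\|A\|_F^2$ is the sum of the squares of the entries of a matrix $A$.

\begin{lemma}\label{lem:pairs}
Let $y,y'\in\pmo^N$ be independent and uniform, and let $W\in\{0,1\}^c$ be a function of $(y,y')$. For each value $\omega$ taken by $W$, let $A^\omega=\Exp[\,y\,y'^{\top}\mid W=\omega]$. Then $\Exp\|A^W\|_F^2\le2c^2$.
\end{lemma}

\begin{proof}
Let $A$ be any $N\times N$ matrix, with columns $a_1,\dots,a_N$. Apply \eqref{eq:khin} to $y'$, then the triangle inequality in $L^c$, and then \eqref{eq:khin} to $y$:
\[
\Exp\big[(y^\top Ay')^{2c}\big]\le c^c\,\Exp\Big[\Big(\sum_i\langle a_i,y\rangle^2\Big)^c\Big]\le c^c\Big(\sum_ic\,\|a_i\|_2^2\Big)^c=\big(c\|A\|_F\big)^{2c}.
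\]
Now take $A=A^\omega$ and $\rho_\omega=\Pr[W=\omega]$. By Jensen's inequality,
\[
\|A\|_F^2=\Exp[y^\top Ay'\mid W=\omega]\le\Big(\rho_\omega^{-1}\Exp\big[(y^\top Ay')^{2c}\big]\Big)^{1/(2c)}\le\rho_\omega^{-1/(2c)}\,c\,\|A\|_F .
\]
So $\|A^\omega\|_F^2\le c^2\rho_\omega^{-1/c}$. Finally, $\Exp[\rho_W^{-1/c}]\le(\Exp[\rho_W^{-1}])^{1/c}\le2$, because $\Exp[\rho_W^{-1}]$ is the number of values that $W$ takes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bhm}]
We may assume that the message $W$ is a function of $(y,y')$. Let $P$ be the law of Bob's view $(W,g,h,w)$ in the \yes\ case. Let $Q$ be the same law with $w$ replaced by an independent uniform string. By the chain rule,
\[
\mathrm{KL}(P\|Q)=\sum_{t=1}^m\big(\ln2-H(w_t\mid W,g,h,w_1,\dots,w_{t-1})\big).
\]
Let $F_t$ consist of the indices $g_r,h_r$ and the bits $y_{g_r},y'_{h_r}$ for all $r<t$. It determines $w_1,\dots,w_{t-1}$. Also, given the first $t$ pairs of indices, the later ones are independent of $(y,y')$. Hence
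\[
H(w_t\mid W,g,h,w_1,\dots,w_{t-1})\ge H(w_t\mid W,g,h,F_t)=H(w_t\mid W,g_t,h_t,F_t).
\]
By \eqref{eq:bit}, the $t$th summand is therefore at most $\Exp[\nu_t^2]$, where $\nu_t=\Exp[w_t\mid W,g_t,h_t,F_t]$.

Condition on $F_t$. Each of $y,y'$ has $N=2m-t+1>m$ bits left. These bits are independent and uniform, and $W$ is a function of them. The pair $(g_t,h_t)$ is independent of these bits and uniform among the $N^2$ remaining pairs. So $\nu_t$ is a uniformly random entry of the matrix $A^W$ of Lemma~\ref{lem:pairs}, and $\Exp[\nu_t^2]\le2c^2/m^2$.

Thus $\mathrm{KL}(P\|Q)\le2c^2/m$, and Pinsker's inequality gives $\|P-Q\|_{tvd}\le c/\sqrt m$. Negating $w$ preserves $Q$ and turns $P$ into the law of Bob's view in the \no\ case. That law is therefore also within $c/\sqrt m$ of $Q$, and the triangle inequality completes the proof.
\end{proof}

\section{Communication Lower Bound: General Case}\label{sec:general}

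For a distribution $\cD$ on $\pmo^k$ and $j\in[k]$, define $R_j\cD$ as follows. Draw $u,v\sim\cD$ independently, and output $u$ with its $j$th coordinate replaced by $v_j$.

\subsection{Indistinguishability of one swap}

\begin{lemma}\label{lem:swap}
If $4km\le n$, then for every $\cD$ and $j$, every $c$-bit protocol for $(\cD,R_j\cD)$-\RMD\ has advantage at most $2c/\sqrt m$.
\end{lemma}

\begin{proof}
Without communicating, the players will turn a \BHM\ input $(y,y';g,h,w)$ into an input that has exactly the \yes\ or the \no\ distribution of $(\cD,R_j\cD)$-\RMD, according to the case. The lemma then follows from Theorem~\ref{thm:bhm}.

\paragraph{Step 1: Alice's assignment.}
Group $4km$ of the $n$ variables into pairs labelled by $(r,i)\in[2m]\times[k]$. The \emph{hidden bit} of the pair $(r,i)$ is $y_r$ if $i\ne j$, and $y'_r$ if $i=j$. Alice forms an assignment $X\in\pmo^n$ in which the second variable of each pair equals its hidden bit and all other variables equal $1$.

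Under $X$, the four literals on a pair compute the four functions from $\pmo$ to $\pmo$ of its hidden bit. For $a,a'\in\pmo$, let $\Lit_{r,i}(a,a')$ be the literal on the pair $(r,i)$ whose value is $a$ if the hidden bit is $1$, and $a'$ if it is $-1$. Bob can name this literal without knowing the hidden bit.

\paragraph{Step 2: Bob's constraints.}
For each $t\in[m]$, Bob draws fresh independent samples $u,v\sim\cD$. He writes the constraint whose $i$th literal is
\[
\begin{cases}
\Lit_{g_t,i}(u_i,v_i)&\text{if }i\ne j,\\
\Lit_{h_t,j}(u_j,v_j)&\text{if }i=j\text{ and }w_t=1,\\
\Lit_{h_t,j}(v_j,u_j)&\text{if }i=j\text{ and }w_t=-1.
\end{cases}
\]
His $km$ literals come from different pairs, so their variables are distinct.

Let $b(t)$ list the values under $X$ of the literals of the $t$th constraint. Its coordinates other than $j$ are those of $u$ if $y_{g_t}=1$, and those of $v$ otherwise. Its $j$th coordinate is $u_j$ if $w_ty'_{h_t}=1$, and $v_j$ otherwise.
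\begin{itemize}
\item In the \yes\ case $w_ty'_{h_t}=y_{g_t}$, so all of $b(t)$ comes from one sample.
\item In the \no\ case $w_ty'_{h_t}=-y_{g_t}$, so coordinate $j$ comes from one sample and the rest from the other.
\end{itemize}
Which sample is used where depends only on the \BHM\ input. So for every fixed input, $b(1),\dots,b(m)$ are i.i.d., with law $\cD$ in the \yes\ case and $R_j\cD$ in the \no\ case.

\paragraph{Step 3: Relabelling.}
The players share a uniform permutation $\pi$ of $[n]$ and an independent uniform $\xi\in\pmo^n$. Alice defines $x$ by $x_{\pi(l)}=\xi_lX_l$. In each literal, Bob replaces its variable $l$ by $\pi(l)$ and multiplies its sign by $\xi_l$. The new literal has the same value under $x$ as the old one had under $X$. So his $t$th constraint is now $(e(t),\,b(t)\odot x|_{e(t)})$ for some tuple $e(t)$.

Condition on the \BHM\ input and on Bob's samples, which together fix the masks. Because of $\pi$, the tuples $e(1),\dots,e(m)$ form a uniform sequence of $km$ distinct indices. Conditioned also on $\pi$, the string $x$ is uniform because of $\xi$. Hence $x$, the sequence of tuples, and the sequence of masks are independent, and they have the laws required by Definition~\ref{def:rmd}.
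\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:rmd}]
The operation $R_j$ makes coordinate $j$ independent of the others. It preserves the law of that coordinate and the joint law of the others. So $R_{k-1}\cdots R_1\cD$ is the product distribution with marginals $\mu(\cD)$. Since $\mu(\cD_Y)=\mu(\cD_N)$, the sequences
\[
\cD_Y,\ R_1\cD_Y,\ \dots,\ R_{k-1}\cdots R_1\cD_Y
\qquad\text{and}\qquad
\cD_N,\ R_1\cD_N,\ \dots,\ R_{k-1}\cdots R_1\cD_N
\]
end at the same distribution. Fix a $c$-bit protocol, and run it with each of these distributions as the law of Bob's masks. By Lemma~\ref{lem:swap}, each of the $2(k-1)$ steps changes its acceptance probability by at most $2c/\sqrt m$. Its advantage is therefore at most $4kc/\sqrt m$.
\end{proof}

\end{document}
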